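\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[Equilaterals minimize Dirichlet eigenvalue sums]{Equilateral triangles minimize Dirichlet eigenvalue sums: a proof by two bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Laugesen and Siudeja's theorem that $(\lambda_1+\cdots+\lambda_n)D^2$ is smallest among triangles precisely for the equilateral one, where the $\lambda_j$ are the Dirichlet eigenvalues and $D$ is the diameter. Two explicit bijections replace the lattice point estimates and the table of eigenvalues in the original proof, and treat all $n$ at once.
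\end{abstract}

\maketitle

\section{\bf Results}

This paper gives a short proof of the sharp lower bound on Dirichlet eigenvalue sums of a triangle in terms of its diameter. For a bounded plane domain, let
\[
0<\lambda_1<\lambda_2\leq\lambda_3\leq\cdots
\]
be the eigenvalues of $-\Delta$ with zero boundary values, let $D$ be the diameter, and put $\Lambda_n=\lambda_1+\cdots+\lambda_n$. The product $\Lambda_nD^2$ is unchanged by similarities.

\begin{theorem}[Laugesen and Siudeja {\cite[Theorem 1.1]{LS}}] \label{th:main}
Let $T$ be any triangle and $E$ an equilateral one. For every $n\geq1$,
\[
\Lambda_nD^2\big|_T\geq\Lambda_nD^2\big|_E ,
\]
and the two sides are equal exactly when $T$ is equilateral.
\end{theorem}

The proof yields a little more. If $\alpha\leq\pi/3$ is the smallest angle of $T$, then
\begin{equation} \label{eq:stable}
\Lambda_nD^2\big|_T\geq\Big(1+\frac{1-3\tan^2(\alpha/2)}{260}\Big)\,\Lambda_nD^2\big|_E .
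\end{equation}
This inequality contains the theorem, since the factor in parentheses exceeds $1$ unless $\alpha=\pi/3$, in which case $T$ is equilateral.

The main difficulty is to compare the eigenvalue sums of an equilateral triangle with those of half an equilateral triangle. We do so without estimating either sum. Instead we match the eigenvalues of the two triangles in two different ways, and average. The comparison then comes down to one quadratic inequality, in which $n$ does not appear.

Section~\ref{sec:lit} describes earlier work and what is borrowed from it. Section~\ref{sec:proof} deduces \eqref{eq:stable} from a proposition and a lemma, which are proved in Sections~\ref{sec:transplant} and~\ref{sec:bij}. The only facts used without proof are domain monotonicity, the Rayleigh principle for sums, and Lam\'e's eigenvalue formula, which is stated in Appendix~\ref{sec:lame}.

\section{\bf Literature and related results} \label{sec:lit}

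For $n=1$, Theorem~\ref{th:main} follows from P\'olya and Szeg\H{o}'s result \cite{PS} that the equilateral triangle has the lowest fundamental tone among triangles of given area. For general $n$, the only earlier proof we know is the original one \cite{LS}, which has two parts.

The first part reduces to isosceles triangles and transplants their eigenfunctions to equilateral and half-equilateral triangles. Laugesen and Siudeja call this the Method of the Unknown Trial Function. Steps 1 and 2 below are theirs, including the choice of comparison triangles and the resulting threshold $11/6$. Our only change there is to take one linear combination of inequalities where they distinguish two cases.

The second and much longer part \cite[Section 5 and Appendix A]{LS} shows that the normalized sums of the two comparison triangles have ratio greater than $11/6$. It establishes three Weyl-type bounds with explicit lower order terms by counting lattice points in an ellipse, inverts them to handle large $n$, and covers the remaining $n$ by listing $110$ eigenvalues of each triangle. Section~\ref{sec:bij} replaces all of that, and is the new ingredient of this paper.

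The counting approach was carried over to Neumann eigenvalues by Laugesen, Pan and Son \cite{LPS}. Averaging over several trial families is a familiar device for eigenvalue sums: in \cite{LSrot}, for example, sharp upper bounds come from averaging over rotations of the domain. Laugesen and Siudeja also prove, by a separate argument, that the equilateral triangle minimizes $\lambda_2D^2$ and $\lambda_3D^2$, and they conjecture the same for every $\lambda_nD^2$ \cite[Theorem 1.2 and Conjecture 1.3]{LS}. We do not address individual eigenvalues. For recent sharp bounds on $\lambda_1$ of a triangle in terms of area and perimeter, see Endo, Liu and Mariano \cite{ELM}.

\section{\bf Proof of Theorem~\ref{th:main}: reduction to two explicit spectra} \label{sec:proof}

As in \cite{LS}, let $T(a,b)$ denote the triangle with base from $(-1,0)$ to $(1,0)$ and apex $(a,b)$, where $b>0$. Fix $n\geq1$. We obtain \eqref{eq:stable} in three steps.

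\medskip
\noindent Step 1 --- Enlarging to an isosceles triangle.

The smallest angle $\alpha$ of $T$ lies between the two longest sides. Hence $T$ is contained in an isosceles triangle in which two sides of length $D$ meet at angle $\alpha$. This triangle still has diameter $D$, because $\alpha\leq\pi/3$, and it is similar to $T(0,b)$ with
\[
b=\cot(\alpha/2)\geq\sqrt3 .
\]
Enlarging a domain cannot raise its Dirichlet eigenvalues, and so
\begin{equation} \label{eq:mono}
\Lambda_nD^2\big|_T\geq\Lambda_nD^2\big|_{T(0,b)} .
\end{equation}

\medskip
\noindent Step 2 --- Transplanting the eigenfunctions.

The triangle $E=T(0,\sqrt3)$ is equilateral with diameter $2$. The triangle $F=T(1,2\sqrt3)$ is half of an equilateral triangle, and has diameter $4$. Abbreviate
\[
e_n=\Lambda_nD^2\big|_E , \qquad f_n=\Lambda_nD^2\big|_F .
\]

\begin{proposition} \label{pr:transplant}
If $b\geq\sqrt3$ and $\theta=1-3/b^2$, then
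\[
\Lambda_nD^2\big|_{T(0,b)}\geq e_n+\frac{\theta}{20}\,(6f_n-11e_n).
\]
\end{proposition}

See Section~\ref{sec:transplant} for the proof.

\medskip
\noindent Step 3 --- Matching the eigenvalues.

\begin{lemma} \label{le:compare}
$13f_n\geq24e_n$.
\end{lemma}

This lemma, proved in Section~\ref{sec:bij}, gives
\[
6f_n-11e_n\geq\Big(\frac{144}{13}-11\Big)e_n=\frac{e_n}{13}.
\]
By \eqref{eq:mono} and Proposition~\ref{pr:transplant} we conclude that $\Lambda_nD^2|_T\geq(1+\theta/260)e_n$, where $\theta=1-3\tan^2(\alpha/2)\geq0$. That is \eqref{eq:stable}, and the theorem follows. \qed

\section{\bf Transplanted eigenfunctions: proof of Proposition~\ref{pr:transplant}} \label{sec:transplant}

The Rayleigh principle for sums (see \cite{B}) states that
\[
\Lambda_n(\Omega)\leq\sum_{j=1}^n\frac{\int_\Omega|\nabla v_j|^2}{\int_\Omega v_j^2}
\]
whenever $v_1,\dots,v_n\in H^1_0(\Omega)$ are nonzero and pairwise orthogonal in $L^2(\Omega)$.

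Take real orthonormal eigenfunctions $u_1,\dots,u_n$ for the first $n$ eigenvalues of $T(0,b)$, and set
\[
X=\sum_{j=1}^n\int_{T(0,b)}(\partial_xu_j)^2 , \qquad Y=\sum_{j=1}^n\int_{T(0,b)}(\partial_yu_j)^2 .
\]
Since $b\geq\sqrt3$, the diameter of $T(0,b)$ is $\sqrt{1+b^2}$, and so
\[
\Lambda_nD^2\big|_{T(0,b)}=(1+b^2)(X+Y).
\]

For $c\in\R$ and $d>0$, the linear map $\tau(x,y)=(x-cy/d,\,by/d)$ carries $T(c,d)$ onto $T(0,b)$. Its Jacobian is constant, so the functions $v_j=u_j\circ\tau$ are orthogonal, and the Rayleigh principle yields
\[
\Lambda_n\big(T(c,d)\big)\leq X+\frac1{d^2}\sum_{j=1}^n\int_{T(0,b)}(b\,\partial_yu_j-c\,\partial_xu_j)^2 .
\]
The triangles $T(c,d)$ and $T(-c,d)$ are congruent. Averaging their two inequalities cancels the mixed term:
\[
\Lambda_n\big(T(c,d)\big)\leq\frac{(c^2+d^2)X+b^2Y}{d^2}.
\]
For $E$ and $F$ this says
\[
e_n\leq\frac43\,(3X+b^2Y), \qquad f_n\leq\frac43\,(13X+b^2Y).
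\]
Multiply these inequalities by $1-11\theta/20$ and $6\theta/20$, which are nonnegative because $0\leq\theta<1$, and add:
\begin{align*}
e_n+\frac{\theta}{20}\,(6f_n-11e_n)
&\leq(4+3\theta)X+\frac{4-\theta}{3}\,b^2Y\\
&=\Big(7-\frac9{b^2}\Big)X+(1+b^2)Y .
\end{align*}
Since $b^2+9/b^2\geq6$, the last expression is at most $(1+b^2)(X+Y)$. \qed

\section{\bf Two bijections: proof of Lemma~\ref{le:compare}} \label{sec:bij}

Let $\N=\{1,2,3,\dots\}$, and define
\[
Q(p,q)=p^2+3pq+3q^2 , \qquad P(p,q)=Q\big(\lfloor p/2\rfloor,q\big).
\]
We measure normalized eigenvalues $\lambda D^2$ in units of $16\pi^2/9$. As $(p,q)$ ranges over $\N^2$, the values $Q(p,q)$ list the normalized eigenvalues of $F$ and the values $P(p,q)$ list those of $E$, both with multiplicity (Appendix~\ref{sec:lame}).

For $c=2,3$, each positive integer has a unique expression $ck-i$ with $k\in\N$ and $0\leq i<c$. Define $\phi_c:\N^2\to\N^2$ by
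\[
\phi_c(ck-i,\,q)=(cq-i,\,k).
\]
This map merely interchanges $k$ and $q$, so it is a bijection. We claim that
\begin{equation} \label{eq:key}
12\,(P\circ\phi_2+P\circ\phi_3)\leq13\,Q \qquad\text{on $\N^2$.}
\end{equation}

The lemma follows by summing \eqref{eq:key} over $n$ points of $\N^2$ that give the first $n$ eigenvalues of $F$. Indeed, the sum of $Q$ is then $f_n$, while the sum of $P\circ\phi_c$ is a sum of $P$ over $n$ distinct points, and hence is at least $e_n$.

To prove \eqref{eq:key} at the point $(p,q)$, write
\[
p=2k-i=3l-j , \qquad i\in\{0,1\},\quad j\in\{0,1,2\},
\]
and let $\e\in\{0,1\}$ be the remainder of $3q-j$ modulo $2$. Completing the square in two ways,
\[
4Q(x,y)=x^2+3(x+2y)^2=(2x+3y)^2+3y^2 ,
\]
we find
\begin{align*}
12P\big(\phi_2(p,q)\big)&=12Q(q-i,k)=3(q-i)^2+9(p+q)^2 ,\\
12P\big(\phi_3(p,q)\big)&=12Q\Big(\frac{3q-j-\e}{2},l\Big)=3(p+3q-\e)^2+(p+j)^2 .
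\end{align*}
On the other hand,
\[
13Q(p,q)=3q^2+9(p+q)^2+3(p+3q)^2+p^2+3pq .
\]
Because $i^2=i$ and $\e^2=\e$, inequality \eqref{eq:key} therefore reads
\[
j(2p+j)\leq3pq+3i(2q-1)+3\e(2p+6q-1).
\]
All three terms on the right are nonnegative. If $j\leq1$, the left side is at most $2p+1\leq3pq$. Suppose $j=2$, so that the left side is $4p+4$. If $q$ is odd then $\e=1$, and the third term is at least $6p+15$. If $q$ is even, the first two terms total at least $6p+9i\geq4p+2(p+i)=4p+4k\geq4p+4$. This proves \eqref{eq:key}. \qed

\begin{remark}
The choice of maps is explained by ignoring the rounding. Then $P\circ\phi_2$ and $P\circ\phi_3$ become
\[
\tfrac34p^2+\tfrac32pq+q^2 \qquad\text{and}\qquad \tfrac13p^2+\tfrac32pq+\tfrac94q^2 .
\]
Relative to $Q$, the first is small when $q$ dominates and the second is small when $p$ dominates. Their sum $\frac{13}{12}(p^2+3q^2)+3pq$ is balanced.

No single bijection $\phi$ could satisfy the bound $P\circ\phi\leq\frac6{11}Q$ that Proposition~\ref{pr:transplant} would call for. The four smallest values of $P$ are $3,7,7,12$, those of $Q$ are $7,13,19,21$, and $12>\frac6{11}\cdot21$.
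\end{remark}

\appendix
\section{\bf Eigenvalues of the equilateral triangle and its half} \label{sec:lame}

Lam\'e's formula states that the Dirichlet eigenvalues of an equilateral triangle of side $D$, listed with multiplicity, are
\[
\frac{16\pi^2}{9D^2}\,(m_1^2+m_1m_2+m_2^2), \qquad m_1,m_2\in\N .
\]
The half-equilateral triangle with hypotenuse $D$ inherits the eigenfunctions that are odd across an altitude. Its eigenvalues, with multiplicity, are given by the same formula with $m_1>m_2\geq1$. See McCartin \cite{M}, or B\'erard and Helffer \cite{BH}.

To pass to the indexing of Section~\ref{sec:bij}, put $q=\min(m_1,m_2)$. Then
\[
m_1^2+m_1m_2+m_2^2=Q\big(|m_1-m_2|,q\big).
\]
Fix $q$. For the half-equilateral triangle, $m_1-m_2$ takes each value $p\in\N$ once, which gives the numbers $Q(p,q)$. For the equilateral triangle, $m_1-m_2$ takes each integer value once, so its absolute value runs through $0,1,1,2,2,\dots$. This is the sequence $\lfloor p/2\rfloor$ for $p\in\N$, which gives the numbers $P(p,q)$.

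\begin{thebibliography}{9}

\bibitem{B} C. Bandle, \emph{Isoperimetric Inequalities and Applications}, Pitman, Boston, 1980.

\bibitem{BH} P. B\'erard and B. Helffer, \emph{Courant-sharp eigenvalues for the equilateral torus, and for the equilateral triangle}, Lett. Math. Phys. 106 (2016), 1729--1789; arXiv:1503.00117.

\bibitem{ELM} R. Endo, X. Liu and P. Mariano, \emph{Sharp Dirichlet eigenvalue inequalities on triangles}, preprint (2026), arXiv:2605.04331.

\bibitem{LPS} R. S. Laugesen, Z. C. Pan and S. S. Son, \emph{Neumann eigenvalue sums on triangles are (mostly) minimal for equilaterals}, Math. Inequal. Appl. 15 (2012), 381--394; arXiv:1102.0071.

\bibitem{LS} R. S. Laugesen and B. A. Siudeja, \emph{Dirichlet eigenvalue sums on triangles are minimal for equilaterals}, Comm. Anal. Geom. 19 (2011), 855--885; arXiv:1008.1316. Numbering refers to the arXiv version.

\bibitem{LSrot} R. S. Laugesen and B. A. Siudeja, \emph{Sums of Laplace eigenvalues --- rotationally symmetric maximizers in the plane}, J. Funct. Anal. 260 (2011), 1795--1823; arXiv:1009.5326.

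\bibitem{M} B. J. McCartin, \emph{Eigenstructure of the equilateral triangle, Part I: The Dirichlet problem}, SIAM Rev. 45 (2003), 267--287.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, Princeton, 1951.

\end{thebibliography}

\end{document}
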